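\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\I{\mathcal{I}}

\title{Super-exponentially close cylinders from two lacunary series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baker, and independently B\'ar\'any and K\"aenm\"aki, showed that an iterated function system on $\R$ can be free of exact overlaps while the least distance between its level $n$ cylinders tends to zero at any prescribed speed. In this paper we give a short proof of their theorem, using only the geometric series and the fact that a finitely generated field is countable. The proof produces four maps whose common contraction ratio can be any number in $(0,1/2]$.
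\end{abstract}

\section{Introduction}

An iterated function system (IFS) on $\R$ is a finite family $\Phi=\{\phi_i(x)=r_ix+c_i\}_{i\in\I}$ with $0<|r_i|<1$. Its self-similar set is the unique non-empty compact set satisfying $X=\bigcup_{i\in\I}\phi_i(X)$, see \cite{Hut}. If $\dim_S\Phi$ denotes the number $\alpha$ for which $\sum_{i\in \I}|r_i|^\alpha=1$, then
\begin{equation}
\label{dimension}
\dim_H X\leq\min\{\dim_S\Phi,1\}.
\end{equation}
Whether equality holds depends on how the pieces of $X$ overlap. For a word $\a=(a_0,\ldots,a_{n-1})\in\I^n$, write $\phi_\a=\phi_{a_0}\circ\cdots\circ\phi_{a_{n-1}}$ and $r_\a=r_{a_0}\cdots r_{a_{n-1}}$. An \emph{exact overlap} is a pair of distinct words $\a,\b$ of the same length with $\phi_\a=\phi_\b$. The distance from such a coincidence at level $n\in\N=\{1,2,\ldots\}$ is measured by
$$\Delta_n:=\min\left\{|\phi_\a(0)-\phi_\b(0)|:\a,\b\in\I^n,\ \a\neq\b,\ r_\a=r_\b\right\},$$
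where $\min\emptyset=\infty$. Interest in this quantity comes from the following result, which Shmerkin \cite{Shm} extended to the $L^q$ dimensions of self-similar measures.

\begin{thm}[Hochman \cite{Hoc}]
\label{Hochman}
If the inequality \eqref{dimension} is strict, then $\frac{1}{n}\log\Delta_n\to-\infty$.
\end{thm}

The exact overlaps conjecture asserts that strict inequality in \eqref{dimension} forces an exact overlap. Proofs of it have recently appeared in the preprints \cite{KitKog} and \cite{OpenAI}. It would have followed from Theorem \ref{Hochman} if super-exponential decay of $\Delta_n$ forced an exact overlap, and Hochman \cite{HocICM} asked whether this is so. Baker \cite{Bak} and, independently, B\'ar\'any and K\"aenm\"aki \cite{BarKae} showed that no rate of decay is fast enough. Our purpose is to give a simpler proof of their theorem, in the following form.

\begin{thm}
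\label{Main}
For every sequence $(\epsilon_n)_{n=1}^\infty$ of positive real numbers and every $\lambda\in(0,1/2]$, there are $s,t\in\R$ such that the IFS
$$\Phi_{s,t}=\{\lambda x,\ \lambda x+1,\ \lambda x+s,\ \lambda x+t\}$$
has no exact overlaps and satisfies $\Delta_n\leq\epsilon_n$ for all $n\in\N$.
\end{thm}

Any one value of $\lambda$ gives the main theorem of \cite{Bak}. Taking $\lambda<1/4$ gives examples with $\dim_S\Phi_{s,t}<1$, with no change to the argument.

The proof in \cite{Bak} uses six maps and builds the continued fractions of two parameters by a joint induction. The proof in \cite{BarKae} uses three maps, non-linear projections and transversality. The family $\Phi_{s,t}$ is, up to scaling, due to Chen \cite{Chen}, who proved Theorem \ref{Main} for algebraic $\lambda$ using continued fractions and lower bounds for polynomials at algebraic numbers. In \cite{Bak2} Baker replaced continued fractions by an inductive construction of nested balls in parameter space. This applies to general families, including one with six maps and any ratio $\lambda\in(0,1/2]$. A related heuristic is given by Varj\'u \cite[Section 3]{Var}.

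We keep Baker's idea that two parameters should take turns to make $\Delta_n$ small. As in \cite{Bak} and \cite{Chen}, we also exclude exact overlaps through the linear independence of $1,s,t$. Such alternation goes back to Khintchine's singular vectors \cite{Khi}. Our way of achieving it, by sharing out digit positions between two numbers, is the device with which Erd\H{o}s \cite{Erd} wrote every real number as a sum of two Liouville numbers. See \cite{Sch} for a recent use of interlaced sparse expansions in uniform approximation.

The simplification here comes from observing that the bound $\Delta_n\leq\epsilon_n$ holds on an entire product $S\times T$ of two uncountable sets, which can be written down directly. We may therefore choose $s$ first and $t$ afterwards, each outside a countable set. No Diophantine lower bounds are needed, and neither is an induction that steers the parameters away from exact overlaps. None of the results cited above is used in the proof.

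\section{Proof of Theorem \ref{Main}}

\subsection{Sums of powers}

Fix $\lambda\in(0,1/2]$. For a set $A$ of non-negative integers let $\sigma(A):=\sum_{j\in A}\lambda^j$. We need the usual uniqueness of digit expansions.

\begin{lemma}
\label{unique}
If $A\neq B$, and each omits infinitely many non-negative integers, then $\sigma(A)\neq\sigma(B)$.
\end{lemma}

\begin{proof}
Let $m$ be the least integer lying in exactly one of the two sets, say in $A$. As $B$ omits some $j>m$, we have $\sigma(A)-\sigma(B)>\lambda^m-\sum_{j>m}\lambda^j\geq0$.
\end{proof}

\subsection{The construction}

Choose positive integers $n_1<n_2<\cdots$ growing so quickly that
\begin{equation}
\label{growth}
\sum_{j\geq n_{k+1}}\lambda^j\leq\min\{\epsilon_n:1\leq n\leq n_k\}\quad\textrm{for all }k\in\N.
\end{equation}
By Lemma \ref{unique}, the sets
$$S:=\big\{\sigma(A):A\subseteq\{n_1,n_3,n_5,\ldots\}\big\},\qquad T:=\big\{\sigma(A):A\subseteq\{n_2,n_4,n_6,\ldots\}\big\}$$
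are uncountable. Finitely generated fields are countable, so we can pick
$$s\in S\setminus\Q(\lambda)\qquad\textrm{and then}\qquad t\in T\setminus\Q(\lambda,s).$$
Thus $1,s,t$ are linearly independent over $\Q(\lambda)$. In particular, $\I:=\{0,1,s,t\}$ has four elements. We label the maps of $\Phi_{s,t}$ by $\phi_d(x)=\lambda x+d$ for $d\in\I$. Every $\a\in\I^n$ then has $r_\a=\lambda^n$ and
\begin{equation}
\label{images}
\phi_\a(0)=\sum_{j=0}^{n-1}a_j\lambda^j.
\end{equation}

\noindent\textbf{Close cylinders.} Given $n\in\N$, let $k$ be the least index with $n_k\geq n$. Put $u=s$ if $k$ is even and $u=t$ if $k$ is odd. The series defining $u$ omits the exponent $n_k$, so each of its exponents is either less than $n$ or at least $n_{k+1}$. By \eqref{images}, the terms of the first kind add up to $\phi_\b(0)$ for some $\b\in\{0,1\}^n$. By \eqref{growth}, the terms of the second kind add up to at most $\epsilon_n$. Moreover, $u=\phi_\a(0)$ for $\a=(u,0,\ldots,0)\in\I^n$, and $\a\neq\b$ because $u\notin\{0,1\}$. Hence
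$$\Delta_n\leq|u-\phi_\b(0)|\leq\epsilon_n.$$

\noindent\textbf{No exact overlaps.} Suppose that $\a,\b\in\I^n$ satisfy $\phi_\a=\phi_\b$. By linear independence we may compare the coefficients of $1$, $s$ and $t$ in \eqref{images}, which gives
$$\sigma(\{j:a_j=d\})=\sigma(\{j:b_j=d\})\quad\textrm{for each }d\in\{1,s,t\}.$$
By Lemma \ref{unique}, each of the letters $1,s,t$ occupies the same positions in $\a$ as in $\b$. The remaining letters are all $0$, so $\a=\b$. This proves Theorem \ref{Main}. \qed

\medskip

We end with two variations on the argument.

\begin{remark}
When $\lambda=1/m$ for an integer $m\geq2$, the parameters can be given explicitly. Arrange that $n_{k+1}-n_k\to\infty$ in addition to \eqref{growth}, and let
$$s=\sum_{k\textrm{ odd}}m^{-n_k},\qquad t=\sum_{k\textrm{ even}}m^{-n_k}.$$
Only the linear independence of $1,s,t$ over $\Q$ needs checking. Suppose that $p+qs+rt=0$ for integers $p,q,r$. Put $z_k=q$ for odd $k$ and $z_k=r$ for even $k$. Multiplying the relation by $m^{n_k}$ shows that $R_k:=\sum_{j>k}z_jm^{n_k-n_j}$ is an integer. Since $R_k\to0$, it vanishes for all large $k$, and hence so does $z_k=m^{n_k-n_{k-1}}R_{k-1}-R_k$. Therefore $q=r=0$, and then $p=0$.
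\end{remark}

\begin{remark}
If $\lambda$ is not prescribed and may exceed $1/2$, then the number $1$ can play the part of $s$. This gives an example with three maps, the number used in \cite{BarKae}. Choose $(n_k)$ with $n_1=4$ so that \eqref{growth} holds with $2/3$ in place of $\lambda$. For each $A\subseteq\{n_1,n_3,\ldots\}$, the intermediate value theorem provides $\lambda\in(1/2,2/3)$ with
\begin{equation}
\label{one}
1=\lambda+\lambda^2+\sum_{j\in A}\lambda^j.
\end{equation}
For such $\lambda$ we have $\lambda^2+\lambda^4+\cdots<1$, and so $\lambda^{n_k}>\lambda^{n_{k+2}}+\lambda^{n_{k+4}}+\cdots$ for all $k$. It follows that different sets $A$ give different values of $\lambda$, and that $T$ is uncountable for each of these values. We may thus take $\lambda$ transcendental and $t\in T\setminus\Q(\lambda)$.

The IFS $\{\lambda x,\lambda x+1,\lambda x+t\}$ has no exact overlaps by the argument above, with the transcendence of $\lambda$ replacing Lemma \ref{unique}. For $n\geq3$ we obtain $\Delta_n\leq\epsilon_n$ as before, using $u=1$ and the series \eqref{one} when $k$ is even. Here $\a\neq\b$ because $b_0=0\neq u$. Finally, multiplying all translations by $c\in(0,1]$ multiplies each $\Delta_n$ by $c$, so a small $c$ secures the bound for $n=1,2$ as well.
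\end{remark}

\end{document}
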